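\documentclass[12pt]{article}

\usepackage[leqno]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{co}[theorem]{Corollary}
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}

\begin{document}

\title{A short proof of the periodicity of non-central integral
arrangements modulo positive integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reducing the equations of an integral affine arrangement modulo $q$
gives an arrangement $\calA_q$ in $\bbZ_q^m$.
Kamiya, Takemura and Terao [{\it Ann. Comb.} {\bf 15} (2011), 449--464]
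proved that, above explicit bounds on $q$, the number of points outside
$\calA_q$ is a quasi-polynomial in $q$ and the intersection poset of
$\calA_q$ is periodic.
We give short proofs of both theorems, with the same period, gcd
property and bounds.
The proofs regard the constant terms as an element of the cokernel of
the coefficient matrix and ask whether this element is divisible by $q$.
They need neither normal forms over $\bbZ_q$ nor interlacing of
elementary divisors.
As an example, we show that the quasi-polynomial of the arrangement
$\hat{\calB}_m^{[0,a]}$ gives the correct count for all $q>(2m-1)a$.
\end{abstract}

\section{Introduction}

Fix a matrix $C\in\Mat_{m\times n}(\bbZ)$ with nonzero columns
$c_1,\ldots,c_n$ and a vector $b=(b_1,\ldots,b_n)\in\bbZ^n$.
Over $\bbR$, the equations $zc_j=b_j$ describe an arrangement of affine
hyperplanes.
Over $\bbZ_q:=\bbZ/q\bbZ$, they describe a family $\calA_q$ of subsets
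of $\bbZ_q^m$, whose complement we denote by $M(\calA_q)$.
Kamiya, Takemura and Terao treated the {\em central case} $b=0$ in
\cite{ktt08} and the {\em non-central case}, where $b$ is arbitrary, in
\cite{ktt11}.
The main theorem of \cite{ktt11} provides explicit integers $\rho_0$ and
$q_0$ such that, for $q>q_0$, the number $|M(\calA_q)|$ is given by a
monic integral polynomial in $q$ which depends only on
$\gcd\{\rho_0,q\}$.
These polynomials make up the {\em characteristic quasi-polynomial}.
A companion theorem says that $\gcd\{\rho_0,q\}$ also determines the
{\em intersection poset} of $\calA_q$ once $q$ exceeds an explicit
bound $q^*$.

By inclusion--exclusion, one has to count the solutions of systems of
linear congruences.
In \cite{ktt11} this is done by developing a normal form for matrices
over $\bbZ_q$, proving its uniqueness, and deciding solvability by
comparing the normal forms of the coefficient matrix and the augmented
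matrix.
A divisibility lemma from \cite{ktt08} then relates the elementary
divisors of the two matrices, and the theorem on posets uses a duality
statement from \cite{ktt08} as well.
The most recent proof of quasi-polynomiality that we know of, by Cao and
Fu \cite{cf}, extends the theorem to truncated arrangements.
It keeps the same solvability test and obtains the divisibility from
Thompson's interlacing theorem \cite{tho}.
Ehrhart theory gives another approach to the central case \cite{ktt08}
and to special non-central families \cite{hty,yos}.

The present proof dispenses with the normal form over $\bbZ_q$, the
comparison test, interlacing and duality.
A system of congruences is solvable exactly when the class $\beta$ of
its constant terms is divisible by $q$ in the cokernel $G$ of its
coefficient matrix.
If $\beta$ lies in the torsion subgroup $T$ of $G$, then the number of
solutions is governed by $qT$, and the identity
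$qT=\gcd\{\rho_0,q\}T$ gives the period and the gcd property at once.
If $\beta$ has infinite order, then dividing it by $q$ produces an
element of order $q$ in $G/\bbZ\beta$, and this gives the bound $q_0$.
The theorem on posets follows from the same count, because a subset of a
finite set is the whole set exactly when it has the same size.
The only outside result used for the two theorems is the classical
description of the cokernel of an integral matrix.

The two theorems, their constants and the inclusion--exclusion step are
due to \cite{ktt08,ktt11}.
The cokernel criterion for solvability is standard algebra.
In the central case, the use of finitely generated abelian groups and
their torsion subgroups appears in Br\"and\'en and Moci \cite{bm} and in
Liu, Tran and Yoshinaga \cite{lty}.
Our contribution is the shorter route to the non-central statements
with their original constants.
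Background on arrangements and on quasi-polynomials can be found in
\cite{ort} and \cite{sta}, respectively.

\medskip

The paper proceeds as follows.
Section \ref{sec:coker} counts the solutions of one system of
congruences.
Section \ref{sec:quasi} deduces the main theorem, and
Section \ref{sec:posets} deduces the theorem on posets.
Section \ref{sec:example}, which is not needed for these proofs, lowers
the bound on $q$ for the example studied in \cite{ktt11}.

\section{Cokernels modulo a positive integer}
\label{sec:coker}

Vectors are rows unless stated otherwise.
Let $X\in\Mat_{m\times k}(\bbZ)$ have rank $\ell$ and elementary
divisors $e_1\mid\cdots\mid e_\ell$.
Put $e(X):=e_\ell$, with $e(X):=1$ if $\ell=0$; we allow $k=0$.
By the elementary divisor theorem \cite[Chapter III, \S7]{lang}, the
cokernel
\[
G(X):=\bbZ^k/\bbZ^mX
\]
is isomorphic to
$\bbZ_{e_1}\oplus\cdots\oplus\bbZ_{e_\ell}\oplus\bbZ^{k-\ell}$.
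Writing $T(X)$ for its torsion subgroup, we retain only the following:
\begin{equation}
\label{eq:structure}
G(X)\cong T(X)\oplus\bbZ^{k-\ell},\qquad
T(X)\text{ is finite},\qquad e(X)\,T(X)=0.
\end{equation}

\begin{prop}
\label{prop:count}
Let $v\in\bbZ^k$, let $X'$ be $X$ with the row $v$ appended, and let
$N(q)$ be the number of $z\in\bbZ_q^m$ with $zX\equiv v\pmod q$.
\begin{enumerate}
\item[(i)]
If $\rank X'=\ell$ and $\rho$ is a positive multiple of $e(X)$, then
$N(q)/q^{m-\ell}$ is an integer which depends on $q$ only through
$\gcd\{\rho,q\}$.
\item[(ii)]
If $\rank X'=\ell+1$, then $N(q)=0$ unless $q$ divides $e(X')$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $G=G(X)$ and $T=T(X)$, and let $\beta\in G$ be the class of $v$.
The homomorphism $\bbZ_q^m\to\bbZ_q^k$, $z\mapsto zX$, has cokernel
$G/qG$, whose order is $q^{k-\ell}|T/qT|$ by \eqref{eq:structure}.
Its kernel therefore has order $q^{m-k}|G/qG|=q^{m-\ell}|T/qT|$, and
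\begin{equation}
\label{eq:N}
N(q)=
\begin{cases}
q^{m-\ell}\,|T/qT| & \text{if $\beta\in qG$,}\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Note that $\rank X'=\ell$ if and only if a nonzero multiple of $v$ lies
in $\bbZ^mX$, that is, if and only if $\beta\in T$.

(i) Here $\beta\in T$.
If $q\gamma$ has finite order then so does $\gamma$, so $\beta\in qG$ is
equivalent to $\beta\in qT$.
Thus $N(q)/q^{m-\ell}$ is an integer determined by the subgroup $qT$.
Since $\rho T=0$, this subgroup is $qT+\rho T=\gcd\{\rho,q\}T$.

(ii) Here $\beta$ has infinite order.
If $N(q)\ne0$, then $\beta=q\gamma$ for some $\gamma\in G$, which also
has infinite order.
The image of $\gamma$ in $G/\bbZ\beta=G(X')$ then has order exactly $q$.
By \eqref{eq:structure} applied to $X'$, it follows that $q\mid e(X')$.
\end{proof}

\section{The characteristic quasi-polynomial}
\label{sec:quasi}

For $j\in[n]:=\{1,\ldots,n\}$ and $J\subseteq[n]$, put
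\[
H_{j,q}:=\{z\in\bbZ_q^m: zc_j\equiv b_j \ ({\rm mod}\ q)\},\qquad
H_{J,q}:=\bigcap_{j\in J}H_{j,q},
\]
with $H_{\emptyset,q}=\bbZ_q^m$.
The complement $M(\calA_q)=\bbZ_q^m\setminus\bigcup_jH_{j,q}$ satisfies
\begin{equation}
\label{eq:ie}
|M(\calA_q)|=\sum_{J\subseteq[n]}(-1)^{|J|}|H_{J,q}|.
\end{equation}
Let $C_J$ and $b_J$ consist of the columns of $C$ and the entries of $b$
indexed by $J$, and let $A_J$ be $C_J$ with the row $b_J$ appended.
Put $\ell(J):=\rank C_J$.
Call $J$ {\em consistent} if $\rank A_J=\ell(J)$, and
{\em inconsistent} otherwise; the empty set is consistent.
The constants of \cite{ktt11} are
\[
\rho_0:=\lcm\{e(C_J):\emptyset\ne J\subseteq[n]\},\qquad
q_0:=\max\{e(A_J): J\text{ inconsistent}\},
\]
where $q_0:=0$ if every $J$ is consistent.

Apply Proposition \ref{prop:count} with $X=C_J$, $v=b_J$ and
$\rho=\rho_0$.
For consistent $J$, part (i) gives integers $\nu_J(d)$, one for each
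positive divisor $d$ of $\rho_0$, such that
\begin{equation}
\label{eq:H}
|H_{J,q}|=\nu_J(\gcd\{\rho_0,q\})\,q^{m-\ell(J)}
\end{equation}
for all $q\ge1$.
For inconsistent $J$, put $\nu_J(d):=0$; then part (ii) gives
\eqref{eq:H} for all $q>q_0$.
Now define
\[
P_r(t):=\sum_{J\subseteq[n]}(-1)^{|J|}\,
\nu_J(\gcd\{\rho_0,r\})\,t^{m-\ell(J)}\in\bbZ[t].
\]
The empty set contributes $t^m$.
Every other $J$ has $\ell(J)\ge1$, because the columns of $C$ are
nonzero.
Substituting \eqref{eq:H} into \eqref{eq:ie} therefore proves the main
theorem.

\begin{theorem}[{\cite[Section 3]{ktt11}}]
\label{th:main}
The polynomials $P_1(t),\ldots,P_{\rho_0}(t)\in\bbZ[t]$ are monic of
degree $m$, and $P_r(t)$ is determined by $\gcd\{\rho_0,r\}$.
If $q>q_0$ and $q\equiv r\pmod{\rho_0}$, then $|M(\calA_q)|=P_r(q)$.
\end{theorem}

The argument also locates the exceptions: the equality can fail only if
$q$ divides $e(A_J)$ for some inconsistent $J$.
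For instance, take $m=1$ and the equations $z=0$ and $z=6$.
Then $\rho_0=1$, $q_0=e(A_{\{1,2\}})=6$ and $P_1(t)=t-2$.
The count differs from $q-2$ precisely when the two points coincide,
that is, when $q\mid6$.

\section{Intersection posets}
\label{sec:posets}

The intersection poset $L_q$ is the set of nonempty $H_{J,q}$, ordered
by reverse inclusion.
As in \cite{ktt11}, isomorphisms are required to respect the numbering
of the equations.

\begin{definition}
We write $L_q\simeq L_{q'}$ if the sets $J$ with $H_{J,q}\ne\emptyset$
are the same as those with $H_{J,q'}\ne\emptyset$, and if, for any two
such sets,
\[
H_{J_1,q}\supseteq H_{J_2,q}\iff H_{J_1,q'}\supseteq H_{J_2,q'}.
\]
\end{definition}

Put
\[
q^*:=\max\Bigl(\{q_0\}\cup
\bigl\{e(C_{J\cup\{j\}}): J\subseteq[n],\ j\in[n],\
\ell(J\cup\{j\})=\ell(J)+1\bigr\}\Bigr).
\]
This is the bound $q^*$ of \cite{ktt11}.
There the terms with $J=\emptyset$ are listed separately, as the
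greatest common divisors of the entries of the columns $c_j$.

\begin{theorem}[{\cite[Section 4]{ktt11}}]
\label{th:poset}
Let $q,q'>q^*$ with $\gcd\{\rho_0,q\}=\gcd\{\rho_0,q'\}$, and let
$J\subseteq[n]$ and $j\in[n]$.
\begin{enumerate}
\item[(i)]
The sets $H_{J,q}$ and $H_{J,q'}$ are both empty or both nonempty.
\item[(ii)]
If they are nonempty, then
$H_{J,q}\subseteq H_{j,q}\iff H_{J,q'}\subseteq H_{j,q'}$.
\end{enumerate}
\end{theorem}

One case of the proof is settled by a translation.

\begin{lm}
\label{lm:translate}
Let $I=J\cup\{j\}$ and $\ell(I)=\ell(J)+1$.
If $\emptyset\ne H_{J,q}\subseteq H_{j,q}$, then $q\mid e(C_I)$.
\end{lm}

\begin{proof}
Since the rank increases, some integral vector is orthogonal to the
columns of $C_J$ but not to $c_j$.
So the unit vector indexed by $j$ has finite order in $G(C_I)$, and by
\eqref{eq:structure} it is killed by $e(C_I)$.
In other words, there is $w\in\bbZ^m$ with $wC_J=0$ and $wc_j=e(C_I)$.
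Take $z\in H_{J,q}$.
Then $z$ and $z+w$ both lie in $H_{J,q}\subseteq H_{j,q}$, so
$q\mid wc_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:poset}]
Let $d$ be the common value of the two greatest common divisors.
By \eqref{eq:H}, each of $H_{J,q}$ and $H_{J,q'}$ is empty exactly when
$\nu_J(d)=0$.
This proves (i).

For (ii), put $I=J\cup\{j\}$.
If $\ell(I)=\ell(J)+1$, then $q,q'>e(C_I)$, and both inclusions fail by
Lemma \ref{lm:translate}.
If $\ell(I)=\ell(J)$, then $H_{I,q}=H_{J,q}\cap H_{j,q}$ and
\eqref{eq:H} give
\[
H_{J,q}\subseteq H_{j,q}\iff |H_{I,q}|=|H_{J,q}|\iff\nu_I(d)=\nu_J(d).
\]
The same equivalences hold for $q'$.
\end{proof}

The set $H_{J_1,q}$ contains $H_{J_2,q}$ exactly when every $H_{j,q}$
with $j\in J_1$ does.
Hence the theorem yields the periodicity of the posets.

\begin{co}
If $q,q'>q^*$ and $\gcd\{\rho_0,q\}=\gcd\{\rho_0,q'\}$, then
$L_q\simeq L_{q'}$.
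Thus $L_q\simeq L_{q+\rho_0}$ for every $q>q^*$.
\end{co}

\section{Example}
\label{sec:example}

For $a\ge1$, the arrangement $\hat{\calB}_m^{[0,a]}$ of Athanasiadis
\cite{ath} has the equations
\[
x_i=s\quad(1\le i\le m),\qquad
x_i\pm x_k=s\quad(1\le i<k\le m),
\]
where $s$ runs through $0,1,\ldots,a$.
In \cite[Section 5]{ktt11} its characteristic quasi-polynomial is
computed and shown to give the correct count for $q\ge2a(m+1)-1$.
Computer calculations reported there show that the count is already
correct for smaller $q$.
We account for this by lowering $q_0$.

A {\em circuit} of $C$ is a nonzero column vector $u\in\bbZ^n$ with
$Cu=0$, with entries of greatest common divisor $1$, and with minimal
support among the nonzero vectors of $\ker C$.
By elementary linear algebra, the circuits supported in $J$ span the
kernel of $C_J$ over $\bbQ$.
Also, an integral vector of $\ker C$ whose support lies in that of a
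circuit $u$ is an integral multiple of $u$.
Let $\hat q$ be the maximum of $|bu|$ over all circuits, with
$\hat q:=0$ if there are none.

\begin{lm}
For arbitrary $C$ and $b$, Theorem \ref{th:main} remains true with
$\hat q$ in place of $q_0$.
\end{lm}

\begin{proof}
The bound $q_0$ served only to make $H_{J,q}$ empty for inconsistent
$J$.
For such $J$, the vector $b_J$ is outside the rational row space of
$C_J$, so $bu\ne0$ for some circuit $u$ supported in $J$.
If $z\in H_{J,q}$, then $bu\equiv zCu=0\pmod q$, and so $q\le\hat q$.
\end{proof}

\begin{theorem}
For $\hat{\calB}_m^{[0,a]}$ we have $\hat q=(2m-1)a$.
Consequently, its characteristic quasi-polynomial equals
$|M((\hat{\calB}_m^{[0,a]})_q)|$ for all $q>(2m-1)a$.
\end{theorem}

\begin{proof}
Let $\epsilon_1,\ldots,\epsilon_m$ be the standard basis.
The columns of $C$ are the vectors $\epsilon_i$ and
$\epsilon_i\pm\epsilon_k$ $(i<k)$, with repetitions.
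Let $u$ be a circuit.

We first recall why $|u_j|\le2$ for all $j$.
This is a known property of signed graphs, and the argument uses their
double cover \cite{zas}.
On the vertex set $\{0,\pm\epsilon_1,\ldots,\pm\epsilon_m\}$, draw an
arc $x\to y$ labelled $j$ whenever $u_j\ne0$ and $y-x=\sgn(u_j)c_j$.
Each such $j$ labels exactly two arcs, of the form $x\to y$ and
$-y\to-x$.
An arc labelled $j$ enters a vertex $y\ne0$ exactly when
$\langle u_jc_j,y\rangle>0$, and one leaves $y$ exactly when
$\langle u_jc_j,y\rangle<0$.
Since $\sum_ju_jc_j=0$, every nonzero vertex with an entering arc has a
leaving arc.
The same is true of $0$, by the pairing of the arcs.
Hence there is a directed cycle.
Let $u'_j$ be $\sgn(u_j)$ times the number of its arcs labelled $j$.
Then $u'\ne0$ and $Cu'=0$, so $u'$ is a nonzero integral multiple of
$u$, and $|u_j|\le|u'_j|\le2$.

The support of $u$ has at most $m+1$ elements.
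Some entry $u_j$ is odd, and it cannot be the only odd entry, because
$c_j\not\equiv0\pmod2$.
Therefore $\sum_j|u_j|\le2(m+1)-2=2m$.
The first nonzero entry of each column of $C$ is positive, so $u$ has
entries of both signs.
Thus the entries of either sign have absolute values summing to at most
$2m-1$.
As $0\le b_j\le a$, we get $|bu|\le(2m-1)a$.

For $m\ge2$, equality is attained by the circuit
\[
\epsilon_1+\epsilon_2=(\epsilon_1-\epsilon_2)
+2\sum_{i=2}^{m-1}(\epsilon_i-\epsilon_{i+1})+2\epsilon_m,
\]
where we choose the constant term $0$ on the left and $a$ throughout on
the right.
For $m=1$, use the equations $x_1=0$ and $x_1=a$.
\end{proof}

The number $2m-1$ is the height of the highest root of $B_m$.
For root systems, counts of this kind can also be studied through
alcoves, as in Yoshinaga \cite{yos}.

The table below compares $\hat q$ with the values computed in
\cite{ktt11} for $q_0$ and for the last modulus $\bar q$ at which the
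quasi-polynomial gives the wrong count.
\begin{center}
\begin{tabular}{c|ccc}
$(m,a)$ & $q_0$ & $\hat q$ & $\bar q$ \\ \hline
$(4,3)$ & 30 & 21 & 21 \\
$(4,4)$ & 38 & 28 & 28 \\
$(5,3)$ & 42 & 27 & 27 \\
$(5,4)$ & 54 & 36 & 36
\end{tabular}
\end{center}
The bound $\hat q$ is thus exact in all four cases.
We do not claim that it is exact for every arrangement.

\end{document}
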